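# A tangent-line proof of the pointwise Duncan identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venkat and Weissman proved that, in the white Gaussian channel, the information density minus half the causal squared error is an explicit Itô integral. We give a short, self-contained proof for every finite-energy input. Its only estimate is that a convex function lies above its tangent. From stochastic calculus it uses only the definition of the Itô integral and its isometry. The method also gives the versions with feedback and with mismatch.

## 1. The theorem and its known proofs

Let $W$ be a standard Brownian motion on $[0,T]$. For a measurable process $h$, write $\|h\|^2=E\int_0^T h_t^2\,dt$. Let the input $X$ be independent of $W$, with $\|X\|<\infty$, and put

$$Y_t=\int_0^tX_s\,ds+W_t,\qquad \hat X_t=E[X_t\mid Y_0^t].$$

Filters are taken in their predictable versions. Itô integrals refer to the filtration $\sigma(X,W_0^t)$. The information density is

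$$i=\log\frac{dP_{XY}}{d(P_X\otimes P_Y)}(X,Y)=\log\frac{dP_{Y|X}}{dP_Y}.$$

**Theorem 1** (Venkat–Weissman [1, Proposition 3 and Theorem 3]). *The information density exists, and almost surely*

$$i-\frac12\int_0^T(X_t-\hat X_t)^2\,dt=\int_0^T(X_t-\hat X_t)\,dW_t. \tag{1}$$

*This random variable has mean zero and variance $\|X-\hat X\|^2=2I(X;Y)$.*

The statement about the mean is Duncan's theorem [2].

### Known proofs

The proof in [1] is a few lines of algebra applied to the Duncan–Kailath formula [3, 4],

$$\log\frac{dP_Y}{dP_W}(Y)=\int_0^T\hat X\,dY-\frac12\int_0^T\hat X^2\,dt .$$

Given the Cameron–Martin formula, this is equivalent to (1), so it contains the whole difficulty. The simplest proofs of it that I know follow one of two routes.

- **Innovations** ([4], [5, Chapter 7]). Prove that $Y-\int\hat X\,dt$ is a Brownian motion, and then apply Girsanov's theorem. Finite energy does not imply Novikov's condition, so a localization or limiting argument is also needed.
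- **Mixtures** ([3]). Average the Cameron–Martin density over the input law. Interchange this average with a stochastic integral, identify the filter by Bayes' rule, and apply Itô's formula to the logarithm.

The later generalization in [6] works within semimartingale theory.

More elementary arguments are known for the *mean* of (1). Guo, Shamai and Verdú [7] derive Duncan's theorem from a low-SNR expansion of mutual information. They also bound discrete-time mutual information between the filtering and prediction errors.

For inputs that are constant in time, Reeves and Pfister [8] compare the sampled output with a process whose increments are Gaussian around the conditional mean. They bound the divergence using the I-MMSE formula and a telescoping sum.

### What is new

The contribution is a direct proof of the almost-sure identity (1). It uses four standard tools:

- Jensen's inequality;
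- the chain rule for relative entropy;
- martingale convergence;
- the Itô isometry.

It needs no Girsanov or Cameron–Martin theorem, innovations theorem, Itô formula, stochastic Fubini theorem, stopping time or truncation. It assumes no information–estimation identity.

The idea is as follows. On a time grid, (1) is exact algebra once the output density is replaced by a product of Gaussians centred at the predictions. This is the comparison law of [8]. A tangent-line inequality bounds the cost of the replacement by the squared distance between the predictor and the filter, and that distance vanishes with the mesh.

Section 2 is the complete proof. Section 3 treats the extensions in [1] and is not needed for Theorem 1.

## 2. Proof of Theorem 1

Write $D$ for relative entropy, and $D(V\|N)$ for the relative entropy between the laws of $V$ and $N$. Let $\gamma$ be the density of $\mathcal N(0,\delta)$.

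### 2.1 The estimate

**Lemma 1.** *Let $V=\delta U+N$, where $EU^2<\infty$ and $N\sim\mathcal N(0,\delta)$ is independent of $U$. Then*

$$D(V\|N)\le\delta\,E\big(E[U\mid V]^2\big).$$

*Proof.* The density of $V$ is $e^f\gamma$, where $f(v)=\log Ee^{Uv-\delta U^2/2}$. Differentiating and using Bayes' rule gives

$$f'(v)=E[U\mid V=v],\qquad f''(v)=\operatorname{Var}(U\mid V=v)\ge0 .$$

So $f$ lies above its tangent at $V$, which gives

$$f(V)\le f(N)+\delta\,Uf'(V).$$

All terms are integrable, since $vEU-\frac\delta2EU^2\le f(v)\le v^2/(2\delta)$. Take expectations. The left side gives $D(V\|N)$. By Jensen's inequality, $Ef(N)\le\log Ee^{f(N)}=0$. Finally, $E[Uf'(V)]=E\big(E[U\mid V]^2\big)$. ∎

The formula for $f'$ is Tweedie's formula; see also [9]. The lemma is a special case of the Gaussian logarithmic Sobolev inequality [10], with twice the sharp constant. The loss is harmless because we only need a quantity to tend to zero.

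### 2.2 Sampling

Cut $(0,T]$ into cells $J_k=((k-1)\delta,k\delta]$ of length $\delta=T2^{-n}$. Let $y_k$ and $w_k$ be the increments of $Y$ and $W$ over $J_k$, and let $x_k$ be the average of $X$ over $J_k$. Thus $y_k=\delta x_k+w_k$. Put

$$\mathcal Y_k=\sigma(y_1,\dots,y_k),\qquad a_k=E[x_k\mid\mathcal Y_{k-1}],\qquad b_k=E[x_k\mid\mathcal Y_k].$$

Let $x^n,a^n,b^n$ be the step processes equal to $x_k,a_k,b_k$ on $J_k$.

**Lemma 2.** *The norms $\|x^n-X\|$, $\|a^n-\hat X\|$ and $\|b^n-a^n\|$ tend to $0$.*

*Proof.* Hold $Y$ fixed and let $X$ range over $L^2(dt\otimes P)$. Then $x^n,a^n,b^n,\hat X$ are images of $X$ under linear contractions. It therefore suffices to treat $X=\xi1_{(0,s]}$, with $\xi\in L^2(P)$ and $s$ a dyadic grid point, since these span a dense subspace.

For such $X$ and large $n$, we have $x^n=X$. For $t\le s$, the variable $a^n_t$ is the conditional mean of $\xi$ given the samples of $Y$ before $t$. Since $Y$ is continuous, martingale convergence gives $a^n_t\to\hat X_t$ in $L^2(P)$. Bounded convergence in $t$ gives $\|a^n-\hat X\|\to0$.

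Finally, martingale increments are orthogonal, so

$$\|b^n-a^n\|^2\le\delta\sum_kE\big(E[\xi\mid\mathcal Y_k]-E[\xi\mid\mathcal Y_{k-1}]\big)^2\le\delta\,E\xi^2 .\qquad∎$$

We also use martingale convergence in the following standard form.

**Fact (M).** *Let $\nu,\rho$ be probability measures on $\mathcal G$, let $\mathcal G_n\uparrow\mathcal G$, and suppose $\nu$ has density $L_n$ with respect to $\rho$ on $\mathcal G_n$. If $\log L_n$ has a finite limit in $\nu$-probability, then $\nu\ll\rho$ and the limit is $\log(d\nu/d\rho)$.*

Indeed, let $g=d\nu/d(\nu+\rho)$. Under $(\nu+\rho)/2$ we have $L_n/(1+L_n)=E[g\mid\mathcal G_n]\to g$ almost surely. A finite limit forces $\nu(g=1)=0$, and then $d\nu/d\rho=g/(1-g)$.

### 2.3 The identity

For an adapted process $h$, write

$$F(h)=\int_0^Th\,dW+\frac12\int_0^Th^2\,dt.$$

We must show that $i=F(X-\hat X)$.

**Step 1: algebra on the grid.** Let $p$ be the density of the vector $y=(y_k)$. Since $a_k$ is a function of $y_1,\dots,y_{k-1}$, the product

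$$q(y)=\prod_k\gamma(y_k-\delta a_k)$$

is also a probability density. Put $R_n=\log\big(p(y)/q(y)\big)$.

The conditional density of $y$ given $X$ is $\prod_k\gamma(y_k-\delta x_k)$. Hence the information density $i_n$ of the pair $(X,y)$ satisfies

$$i_n+R_n=\sum_k\log\frac{\gamma(w_k)}{\gamma\big(w_k+\delta(x_k-a_k)\big)}
=\sum_k\Big[(x_k-a_k)w_k+\frac\delta2(x_k-a_k)^2\Big]=F(x^n-a^n). \tag{2}$$

**Step 2: the remainder vanishes.** The increment $w_k$ is independent of $(X,y_1,\dots,y_{k-1})$. So Lemma 1 applies conditionally on $\mathcal Y_{k-1}$, with $U=x_k-a_k$ and $V=y_k-\delta a_k$. Here $E[U\mid\mathcal Y_{k-1},V]=b_k-a_k$. The chain rule and Lemma 2 give

$$ER_n=D(p\|q)\le\delta\sum_kE(b_k-a_k)^2=\|b^n-a^n\|^2\to0 .$$

Also $Ee^{-R_n}\le\int q=1$, so

$$E\big[e^{-R_n}-1+R_n\big]\le ER_n\to0. \tag{3}$$

The function $e^{-r}-1+r$ is nonnegative, and it is bounded away from zero outside every neighbourhood of $0$. Hence $R_n\to0$ in probability. (This passage from small divergence to small log-ratio goes back to Pinsker [11].)

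**Step 3: the limit.** By Lemma 2, the Itô isometry and Cauchy–Schwarz, $F(x^n-a^n)\to F(X-\hat X)$ in $L^1$. By (2), $i_n\to F(X-\hat X)$ in probability.

The $\sigma$-fields $\sigma(X,y)$ increase to $\sigma(X,Y)$. Fact (M), with $\nu=P_{XY}$ and $\rho=P_X\otimes P_Y$, shows that $i$ exists and equals $F(X-\hat X)$. This is (1).

The Itô integral in (1) has mean zero and variance $\|X-\hat X\|^2$. Taking expectations in (1) shows that this equals $2I(X;Y)$. ∎

## 3. Extensions

For predictable processes $u,v$, define

$$G(u,v)=\int_0^T(u-v)\,dW+\frac12\int_0^T\big[(X-v)^2-(X-u)^2\big]dt .$$

Note that $G(X,v)=F(X-v)$. For a predictable step process $u$ on the grid, put $q_u=\prod_k\gamma(y_k-\delta u_k)$. Expanding squares as in (2) gives

$$\log(q_u/q_v)=G(u,v). \tag{4}$$

In this section we also use other standard properties of relative entropy: convexity, data processing, lower semicontinuity, continuity along increasing $\sigma$-fields, and the Donsker–Varadhan inequality.

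### 3.1 Feedback

Let $W$ be a Brownian motion for a filtration $(\mathcal F_t)$, and let the message $M$ be $\mathcal F_0$-measurable. Suppose that $Y$ is adapted and

$$dY_t=X_t\,dt+dW_t,\qquad X_t=\phi_t(M,Y_0^t),\qquad \|X\|<\infty,$$

with $\phi$ measurable. No delay or continuity of $\phi$ is assumed.

**Theorem 2** ([1, Theorem 6 and Corollary 7]). *Theorem 1 holds with $i$ the information density of $(M,Y)$, and with $I(M;Y)$ in place of $I(X;Y)$.*

The input can now react to the noise within a cell, so we replace Lemma 1 by the following variant.

**Lemma 3.** *Let $V=W_\delta+\int_0^\delta\psi_t\,dt$, with $\psi$ progressively measurable and square integrable. Let $U$ be $\mathcal F_0$-measurable, with $EU=0$ and $|U|\le K$. Then*

$$D(V\|W_\delta)\le E\int_0^\delta(\psi_t-U)^2dt+\tfrac12\delta^2K^4 .$$

*Proof.* Put $V'=W_\delta+\delta U$. We first prove the familiar energy bound (compare [12]),

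$$D(V\|V')\le\frac12E\int_0^\delta(\psi_t-U)^2dt. \tag{5}$$

Suppose first that $\psi$ is a predictable step process, with values $\psi_j$ on steps of length $\eta$. Given the full past, the $j$th increment of $W+\int\psi$ has law $\mathcal N(\eta\psi_j,\eta)$. Its divergence from $\mathcal N(\eta U,\eta)$ is $\frac\eta2(\psi_j-U)^2$.

By convexity, the mean divergence does not increase if we condition only on $U$ and the earlier increments. The chain rule and data processing now give (5). The general case follows by $L^2$ approximation of $\psi$ and lower semicontinuity.

Let $e^f\gamma$ be the density of $V'$, as in Lemma 1. By the Donsker–Varadhan inequality,

$$D(V\|W_\delta)=D(V\|V')+Ef(V)\le2D(V\|V')+\log Ee^{f(V')}.$$

Let $U'$ be an independent copy of $U$. A Gaussian integral gives $Ee^{f(V')}=Ee^{2f(W_\delta)}=Ee^{\delta UU'}$. Since $UU'$ has mean zero and $|UU'|\le K^2$, this is at most $\cosh(\delta K^2)\le e^{\delta^2K^4/2}$. ∎

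*Proof of Theorem 2.* Write $A_n$ for the map $X\mapsto a^n$, which is an orthogonal projection in $L^2(dt\otimes P)$. Let $Z$ be an $(\mathcal F_t)$-predictable dyadic step process with $|Z|\le K$. For large $n$, it has a single value $z_k$ on $J_k$, and this value is $\mathcal F_{(k-1)\delta}$-measurable.

Apply Lemma 3 on $J_k$, conditionally on $\mathcal Y_{k-1}$, with

$$\psi=X-a_k,\qquad U=z_k-E[z_k\mid\mathcal Y_{k-1}].$$

Then $|U|\le2K$, and $\psi-U=(\mathrm{Id}-A_n)(X-Z)$ on $J_k$. The chain rule shows that $y$ has a density $p$ and that

$$ER_n=D(p\|q)\le\|X-Z\|^2+8K^4T\delta .$$

Let $n\to\infty$ and then let $\|X-Z\|\to0$. This gives $ER_n\to0$, so $R_n\to0$ in probability by (3).

The same argument, and Lemma 2, apply with $M$ adjoined to every $\mathcal Y_k$. They give a conditional density $p(y\mid M)$, a remainder $R_n^M\to0$, and predictors $a^{n,M}$ converging to $E[X_t\mid M,Y_0^t]=X_t$. By (4),

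$$\log\frac{p(y\mid M)}{p(y)}=G(a^{n,M},a^n)+R_n^M-R_n\longrightarrow G(X,\hat X)=F(X-\hat X)$$

in probability. Conclude as in Step 3. ∎

### 3.2 Mismatch

Consider two input or message laws $P$ and $Q$, with or without feedback, each giving finite energy. Let $\hat X^P$ and $\hat X^Q$ be their filters, viewed as functionals of $Y$, and put $h=\hat X^P-\hat X^Q$. Expectations and norms are taken under $P$.

**Theorem 3** ([1, Proposition 4, Theorems 5 and 8, Corollary 9]). *If $P_Y\ll Q_Y$, then*

$$\log\frac{dP_Y}{dQ_Y}=G(\hat X^P,\hat X^Q)\qquad P\text{-a.s.}, \tag{6}$$

$$2D(P_Y\|Q_Y)=\|h\|^2=\|X-\hat X^Q\|^2-\|X-\hat X^P\|^2 . \tag{7}$$

*When finite, (7) is the variance of $\int_0^T h\,dW$. Without feedback, absolute continuity and finiteness are automatic.*

With feedback, absolute continuity is needed for the left side of (6) to be defined.

*Proof.* Without feedback, take independent inputs $X\sim P$ and $X'\sim Q$. On every grid, convexity gives $D(p^P\|p^Q)\le\frac12\|X-X'\|^2$. Hence $D(P_Y\|Q_Y)<\infty$, and in particular $P_Y\ll Q_Y$.

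In either setting, (4) gives

$$\log(p^P/p^Q)=G(a^{n,P},a^{n,Q})+R_n^P-R_n^Q .$$

Both $R_n^Q$ and $\int(a^{n,Q}-\hat X^Q)^2dt$ are functions of $Y$ that tend to zero in $Q$-probability. They therefore tend to zero in $P$-probability. Itô integrals converge in probability when their integrands converge in $L^2(dt)$ in probability [13, §3.2]. So Fact (M) gives (6).

If $\|h\|<\infty$, take expectations in (6). Since $X-\hat X^P$ is orthogonal to $h$, we obtain (7). The variance follows from the isometry.

It remains to show that $\|h\|=\infty$ forces $D(P_Y\|Q_Y)=\infty$. For bounded $Y$-predictable $v$, we have $E[q_{A_nv}/p^P]\le1$, while $\log(p^P/q_{A_nv})\to G(\hat X^P,v)$ in probability. Fatou's lemma gives

$$Ee^{-G(\hat X^P,v)}\le1 .$$

By truncation and Fatou's lemma again, this holds whenever $\int v^2dt<\infty$ almost surely. It implies $EG(\hat X^P,v)\ge0$.

Now take $g=h1_{\{|h|\le m\}}$ and $v=\hat X^Q+g$. Then

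$$G(\hat X^P,\hat X^Q)=G(\hat X^P,v)+\int g\,dW+\int g\,(X-\hat X^P)\,dt+\frac12\int g^2dt .$$

Taking expectations gives $D(P_Y\|Q_Y)\ge\frac12\|g\|^2$. Let $m\to\infty$. ∎

### 3.3 The pointwise I-MMSE relations

Suppose that there is no feedback and that $X$ is constant in time. The bridge $(Y_s-\frac stY_t)_{s\le t}$ equals the bridge of $W$, so it is independent of $(X,Y_t)$. Thus $Y_0^t$ may be replaced by $Y_t$ in filters and likelihood ratios. Reading $t$ as the signal-to-noise ratio, Theorems 1 and 3 become Propositions 1–2 and Theorems 1–2 of [1].

Section 2 also applies to $\ell^2$-valued inputs observed in a sequence of independent Brownian motions. At level $n$, sample only the first $n$ coordinates. Lemma 1 holds in $\mathbb R^n$ with the same proof and constant. In Lemma 2, use the processes $\xi1_{(0,s]}e_j$, where $e_j$ is a coordinate vector.

Expand an input process and the Brownian sheet of [1] in an orthonormal basis of $L^2[0,T]$. This gives such a channel, with a constant $\ell^2$-valued input and the signal-to-noise ratio as time. Theorem 1 then yields [1, Theorem 10].

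## References

1. K. Venkat and T. Weissman, Pointwise relations between information and estimation in Gaussian noise, *IEEE Trans. Inf. Theory* 58 (2012). Numbering follows arXiv:1110.6654.
2. T. E. Duncan, On the calculation of mutual information, *SIAM J. Appl. Math.* 19 (1970).
3. T. E. Duncan, Evaluation of likelihood functions, *Information and Control* 13 (1968).
4. T. Kailath, A general likelihood-ratio formula for random signals in Gaussian noise, *IEEE Trans. Inf. Theory* 15 (1969).
5. R. S. Liptser and A. N. Shiryaev, *Statistics of Random Processes I*, 2nd ed., Springer, 2001.
6. J. Jiao, K. Venkat and T. Weissman, Mutual information, relative entropy and estimation error in semi-martingale channels, arXiv:1704.05199.
7. D. Guo, S. Shamai and S. Verdú, Mutual information and minimum mean-square error in Gaussian channels, *IEEE Trans. Inf. Theory* 51 (2005); arXiv:cs/0412108.
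8. G. Reeves and H. D. Pfister, Information-theoretic proofs for diffusion sampling, arXiv:2502.02305.
9. R. Esposito, On a relation between detection and estimation in decision theory, *Information and Control* 12 (1968).
10. L. Gross, Logarithmic Sobolev inequalities, *Amer. J. Math.* 97 (1975).
11. M. S. Pinsker, *Information and Information Stability of Random Variables and Processes*, Holden-Day, 1964.
12. H. Föllmer, Time reversal on Wiener space, in *Lecture Notes in Math.* 1158, Springer, 1986.
13. I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
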